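\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\up}{up}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BR{\mathbb R}
\def\BC{\mathbb C}
\def\BT{\mathbb T}
\def\calT{\mathcal T}
\def\calF{\mathcal F}
\def\calG{\mathcal G}
\def\calD{\mathcal D}
\def\z{\zeta}
\def\vphi{\varphi}
\def\bmu{\boldsymbol\mu}
\def\bpi{\boldsymbol\pi}
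\def\bz{\mathbf z}
\def\sP{\mathsf P}
\def\btau{\bar\tau}
\def\Sp{\mathrm{Sp}}

\begin{document}
\title[BWY and 1-loop invariants for all punctured surfaces]{The Bonahon--Wong--Yang
and 1-loop invariants agree for all punctured surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Garoufalidis and Yu that identifies the
Bonahon--Wong--Yang invariants of a pseudo-Anosov map with the 1-loop invariants of
its mapping torus. The result holds for every genus, every positive number of
punctures, every root of unity of odd order and every descendant index. It was
previously known for the once-punctured torus. We show that both invariants pair a
product of cyclic quantum dilogarithms with the unit solution of the quantized gluing
equations. The same description shows that the 1-loop invariant can be computed from
any essential triangulation, and proves the conjectured Fourier transform relation
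between its descendants for two peripheral curves.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}
\label{sec.intro}

Let $\vphi$ be an orientation-preserving pseudo-Anosov (pA) homeomorphism of a
punctured surface, and let $q$ be a root of unity of odd order $n$.
Bonahon--Liu~\cite{BL} and Bonahon--Wong--Yang~\cite{BWY} studied the operator by which
$\vphi$ acts on an irreducible representation of the Chekhov--Fock algebra. Its
normalized trace is the BWY invariant $T_{\vphi,m}(q)$. The index $m$ consists of one
residue modulo $n$ for each cusp of the mapping torus $M_\vphi$. The growth of this
trace is expected to detect the volume of $M_\vphi$, although its definition depends
on the fibration.

A three-dimensional construction is due to Dimofte--Garoufalidis~\cite{DG2}. From an
ideal triangulation of a cusped hyperbolic manifold $M$, a peripheral curve $\gamma$
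and a root of unity $\z$, they build a state sum called the 1-loop invariant. Its
descendants $\tau_{M,\gamma,m}(\z)$ were introduced in~\cite{GY1}. The value at
$\z=1$ is an overall factor of the state sum, so we work with the ratio
\[
\btau_{M,\gamma,m}(\z)=\tau_{M,\gamma,m}(\z)/\tau_{M,\gamma}(1)\,.
\]
We write $a\doteq b$ if $a$ is $b$ times a $12n$-th root of unity. Let $\lambda$
denote the longitudes of $M_\vphi$, that is, the loops around the punctures of the
fiber.

\begin{conjecture}[Garoufalidis--Yu {\cite[Conj.~1.1]{GY1}}]
\label{conj.1}
For all $\vphi$, $q$ and $m$ as above,
\begin{equation}
\label{eq.main}
\btau_{M_\vphi,\lambda,m}(q^2)\doteq T_{\vphi,m}(q)\,.
\end{equation}
\end{conjecture}

Garoufalidis and Yu proved this for the once-punctured torus by matching two explicit
sums term by term~\cite[Thm.~1.2]{GY1}. Their later paper~\cite{GY2} relates the BWY
invariants of a general surface to those of Baseilhac--Benedetti~\cite{BB}, and
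mentions~\eqref{eq.main} as a conjecture. Explicit intertwiners have also been
computed by Pandey~\cite{Pa} for the four-punctured sphere, and by
Ishibashi~\cite{Is}. We know of no other surface for which~\eqref{eq.main} has been
proved.

Two points need attention in general. First, the state sum of~\cite{GY1} is written
for one cusp, under a unimodularity assumption on a Neumann--Zagier matrix.
Definition~\ref{def.1loop} below needs neither assumption, and it equals that state
sum whenever the latter is defined (Proposition~\ref{prop.agree}). Second,
$T_{\vphi,m}$ involves a root of a determinant, of degree $n^{3g-3+p}$ for genus $g$
with $p$ punctures. Equation~\eqref{eq.main} is understood to hold for a suitable
choice of this root.

\begin{theorem}
\label{thm.main}
Conjecture~\ref{conj.1} is true for every punctured surface. The left side
of~\eqref{eq.main} may be computed from any essential ideal triangulation of
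$M_\vphi$.
\end{theorem}

The map $\vphi$ may permute the punctures, and there is no condition on the homology
of $M_\vphi$. In Section~\ref{sec.equal} we prove~\eqref{eq.main} for layered
triangulations, without computing the matrix of the intertwiner. We treat its trace
as a multilinear function of the quantum dilogarithms at the flips. Cyclicity of the
trace shows that this function satisfies the quantized gluing equations, which
determine it up to a scalar. The scalar has modulus one because a pA map eventually
flips every edge. To pass to other triangulations we prove the following.

\begin{theorem}
\label{thm.inv}
Let $M$ be an oriented cusped hyperbolic 3-manifold with an oriented essential simple
closed curve $\gamma_c$ on each cusp $c$. Up to $12n$-th roots of unity,
$\btau_{M,\gamma,m}(\z)$ is independent of the essential ideal triangulation and of
all other choices in its definition.
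\end{theorem}

Invariance at $\z=1$ is the subject of~\cite{DG1,GSW}. At other roots of unity it is
stated in~\cite{GY1}, with references that include~\cite{GSW,GSWZ}, and we claim no
priority in that setting. We give a direct proof because we need several cusps, all
descendants and degenerate Neumann--Zagier matrices.

We record two applications. Let $C$ be the set of cusps and $\BZ_n=\BZ/n\BZ$.

\medskip
\noindent$\bullet$ {\bf Fourier transform.}
A second conjecture of Garoufalidis--Yu~\cite[Conj.~1.3]{GY1}, which they tested
numerically for some once-punctured torus bundles, concerns a change of peripheral
curve. It involves a sum of descendants, so their relative phases must be specified.
Equation~\eqref{eq.phases} does this.

\begin{theorem}
\label{thm.fourier}
Let $M$ be as in Theorem~\ref{thm.inv}, with a basis $\lambda_c,\mu_c$ for the
homology of each cusp. With the orientations and phases of Section~\ref{sec.FT},
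\begin{equation}
\label{eq.fourier}
n^{-|C|/2}\sum_{\ell\in\BZ_n^C}\z^{m\cdot\ell}\,\btau_{M,\lambda,2\ell}(\z)
\doteq\btau_{M,\mu,m}(\z)\,.
\end{equation}
\end{theorem}

The longitude equation is halved in~\cite{GY1} and is not halved here. Thus their
longitude index $\ell$ is our $2\ell$, in~\eqref{eq.fourier} and on both sides
of~\eqref{eq.main}.

\medskip
\noindent$\bullet$ {\bf Change of fibration.}
The BWY invariants of two fibrations of one manifold can now be compared, even if the
fibers are different surfaces.

\begin{corollary}
\label{cor.fib}
Suppose there is an orientation-preserving homeomorphism $M_\vphi\to M_{\vphi'}$.
Then $\sum_m|T_{\vphi,m}(q)|^2=\sum_m|T_{\vphi',m}(q)|^2$. If it matches the slopes
of the longitudes, which is automatic for one cusp, then $T_{\vphi,0}(q)$ and
$T_{\vphi',0}(q)$ agree up to a root of unity.
\end{corollary}

Several of our tools come from earlier work. The quantized gluing equations are
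Dimofte's~\cite{Di}. The factorization of a flip into a monomial map and a
conjugation is due to Fock--Goncharov~\cite{FG}. For the noncompact quantum
dilogarithm, traces of mutation sequences were compared with state integrals in the
physics literature~\cite{TY,GKRY}. The identities of Section~\ref{sec.inv} are forms
of the known symmetry and pentagon relations of the cyclic quantum
dilogarithm~\cite{KMS,FK,BB}, which we derive with the constants that we need.
We do not treat roots of unity of even order, or asymptotics.

\section{Invariants}
\label{sec.invariants}

This section defines the 1-loop invariant for an arbitrary essential triangulation.
Throughout, $q$ has odd order $n$, $\z=q^2$ and $h=(n-1)/2$. Exponents of $\z$ are
read in $\BZ_n$, so that $\z^{1/2}=q$. The group of $k$-th roots of unity is
$\bmu_k$, and $a\sim b$ means $a\in\bmu_{12}\,b$.

\subsection{Gaussian functions and Weyl matrices}
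\label{sub.weyl}

Call a function on $\BZ_n^r$ \emph{Gaussian} if it has the form
\[
k\longmapsto A\sum_{t\in\BZ_n^s}\z^{P(k,t)},\qquad A\in\BR_{>0}\,\bmu_{4n},
\]
where $s\ge0$ and $P$ is a polynomial over $\BZ_n$ of degree at most $2$. The delta
function is Gaussian. The class is closed under products, affine substitutions and
summation over some of the variables. A vector or matrix is Gaussian if its entries
are a Gaussian function of the indices.

\begin{lemma}
\label{lem.gauss}
The nonzero values of a Gaussian function lie in $\BR_{>0}\,\bmu_{4n}$.
\end{lemma}

\begin{proof}
The Chinese remainder theorem reduces a sum $\sum_t\z^{P(t)}$ to the case of an odd
prime power. There the quadratic part of $P$ can be diagonalized, so it suffices to
consider $\sum_{t\in\BZ_n}\z^{at^2+bt}$. This vanishes unless $\gcd(a,n)$ divides
$b$. In that case completing the square gives a power of $\z$ times a quadratic Gauss
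sum of odd modulus, and the latter lies in $\BR_{>0}\,\bmu_4$.
\end{proof}

Let $V_r$ be the space of complex functions on $\BZ_n^r$, viewed as column vectors
with the standard Hermitian norm. For $(a,b)\in\BZ_n^{2r}$ define the Weyl matrix
\[
(w(a,b)F)(k)=q^{a\cdot b}\z^{-a\cdot k}F(k-b)\,.
\]
These matrices are unitary, they form a basis of $\End V_r$, and all but $w(0)$ are
traceless. Their entries are Gaussian jointly in $(a,b)$ and the matrix indices, and
\begin{equation}
\label{eq.weyl}
w(x)w(x')=q^{\omega(x,x')}w(x+x'),\qquad
\omega((a,b),(a',b'))=b\cdot a'-a\cdot b'\,.
\end{equation}
Let $\calF=n^{-r/2}(\z^{-k\cdot l})_{l,k}$ be the Fourier matrix. Since $\calF^4=1$,
and since $n$ divides $\sum_{k=0}^{n-1}k$ and $3\sum_{k=0}^{n-1}k^2$, we have for
$r=1$
\begin{equation}
\label{eq.dets}
\det\calF\sim1,\qquad \det\diag(\z^{P(k)})\sim1\quad\text{if }\deg P\le2\,.
\end{equation}

The next lemma describes the Weil representation, keeping track of determinants.

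\begin{lemma}
\label{lem.weil}
Let $r\ge1$, let $\sigma\in\Sp_{2r}(\BZ_n)$ and let $\chi$ be a character of
$\BZ_n^{2r}$. There is a unitary Gaussian matrix $W$ such that
$Ww(x)W^{-1}=\chi(x)w(\sigma x)$ for all $x$, and $\det W$ is the $n^r$-th power of
an element of $\bmu_{12n}$.
\end{lemma}

\begin{proof}
The pairs $(\sigma,\chi)$ form a finite group, and those that admit such a $W$ are
closed under composition. So it suffices to treat generators. The Weyl matrices have
determinant $1$ and realize all pairs $(1,\chi)$. The matrices $\calF$ and
$\diag(q^{k^tSk})$, with $S$ symmetric, realize $(a,b)\mapsto(b,-a)$ and
$(a,b)\mapsto(a-Sb,b)$. These maps generate $\Sp_{2r}(\BZ_n)$. Now $\det\calF$ lies
in $\bmu_4$, on which the $n^r$-th power is bijective. The determinant of
$\diag(q^{k^tSk})$ is the $n^{r-1}$-th power of a cube root of unity, hence the
$n^r$-th power of an element of $\bmu_{3n}$.
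\end{proof}

\subsection{Gluing equations}
\label{sub.gluing}

Let $M$ be an oriented cusped hyperbolic 3-manifold of finite volume. Let $\calT$ be
an ideal triangulation with $N$ tetrahedra which is \emph{essential}: every edge
lifts to an arc between distinct cusps of the universal cover. The hyperbolic
structure then gives each tetrahedron three cross-ratios
\[
z_j,\qquad z_j'=1/(1-z_j),\qquad z_j''=1-1/z_j
\]
in $\BC\setminus\{0,1\}$, one for each pair of opposite edges. They appear
counterclockwise as seen from a vertex. The choice of the pair labeled $z_j$ is
called a quad.

Let $\Lambda$ be the abelian group generated by symbols $Z_j,Z_j',Z_j''$ and $\bpi$,
with relations $Z_j+Z_j'+Z_j''=\bpi$. We think of the symbols as angles. Each
$x\in\Lambda$ is uniquely of the form
\begin{equation}
\label{eq.x}
x=a\cdot Z'+b\cdot Z+l\bpi,\qquad a,b\in\BZ^N,\ l\in\BZ,
\end{equation}
and the formula in~\eqref{eq.weyl} defines an integer form $\omega$ on $\Lambda$.
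Let $\bz:\Lambda\to\BC^\times$ be the homomorphism sending each angle to its
cross-ratio and $\bpi$ to $-1$.

For an edge $e$, the \emph{edge vector} $[e]\in\Lambda$ is the sum of the angles
around $e$, minus $2\bpi$. For an oriented essential simple closed normal curve
$\gamma$ on a cusp torus, $[\gamma]$ is the sum of the angles that it cuts off on
its left, minus the sum of those on its right. Modulo edge vectors this depends only
on the isotopy class. We will also use the other standard description: if $\gamma$ is
represented by an edge path whose lift to the plane is embedded, then modulo edge
vectors
\begin{equation}
\label{eq.path}
[\gamma]=\sum_{\text{vertices of the path}}
\bigl(\text{total angle on the right}-\bpi\bigr)\,.
\end{equation}
The gluing and completeness equations say that $\bz([e])=\bz([\gamma])=1$.

We use the following results of Neumann--Zagier~\cite{NZ} and
Neumann~\cite[Secs.~4--6]{Ne}.
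\begin{enumerate}
\item[(N1)] Edge vectors are $\omega$-orthogonal to each other and to every
$[\gamma]$. Up to a universal sign, $\omega([\gamma],[\gamma'])$ is twice the
intersection number.
\item[(N2)] In $(\Lambda/\BZ\bpi)\otimes\BZ[\frac12]$ the edge vectors span a direct
summand $\mathcal E$ of rank $N-|C|$, and $\gamma\mapsto[\gamma]$ induces an
isomorphism $H_1(\partial M;\BZ[\frac12])\to\mathcal E^\perp/\mathcal E$.
\item[(N3)] There is a homomorphism $f:\Lambda\to\BZ$ with $f(\bpi)=1$ that vanishes
on the edge vectors.
\end{enumerate}
We call such an $f$ a \emph{flattening}, and put
\[
f_j=f(Z_j),\qquad f_j'=f(Z_j'),\qquad \phi_j=(z_j')^{f_j}z_j^{-f_j'}\,.
\]

\subsection{Quantized gluing equations}
\label{sub.quantum}

Choose roots $\theta_j^n=z_j'$ and $y_j^n=z_j$. To $x$ as in~\eqref{eq.x} attach the
operator
\begin{equation}
\label{eq.hat}
\hat x=(-q)^l\,\theta^ay^b\,w(a,b)\quad\text{on}\quad V_N=V_1^{\otimes N}\,.
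\end{equation}
Then $\hat x\,\hat x'=q^{\omega(x,x')}\widehat{x+x'}$ and $\hat x^n=\bz(x)$. If
$\bz(x)=1$, then $\hat x$ is a power of $\z$ times a Weyl matrix.

\begin{proposition}
\label{prop.G}
Fix an oriented essential simple closed curve $\gamma_c$ on each cusp, and
$m\in\BZ_n^C$. The row vectors $G$ satisfying
\begin{equation}
\label{eq.qglue}
G\,\widehat{[e]}=G\quad\text{for all edges }e,\qquad
G\,\widehat{[\gamma_c]}=\z^{-m_c}G\quad\text{for all }c\in C
\end{equation}
form a line. It contains a Gaussian unit vector $G_{\gamma,m}$, unique up to
$\bmu_{4n}$.
\end{proposition}

\begin{proof}
Let $L\subset\Lambda$ be generated by the $[e]$ and the $[\gamma_c]$. Suppose that
$\sum a_e[e]+\sum b_c[\gamma_c]$ lies in $\BZ\bpi$. Then all $b_c$ vanish by (N2),
and applying a flattening shows that the sum is zero. Hence $L$ embeds in
$\Lambda/\BZ\bpi$, and there is a character $\chi$ of $L$ with $\chi([e])=1$ and
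$\chi([\gamma_c])=\z^{-m_c}$. By (N2), the image of $L$ becomes a direct summand of
rank $N$ after inverting $2$. So $L/nL\cong\BZ_n^N$ embeds in $\BZ_n^{2N}$.

By (N1), $x\mapsto\hat x$ is a unitary representation of $L/nL$. The solutions
of~\eqref{eq.qglue} form the row space of the projection
\[
n^{-N}\sum_{x\in L/nL}\chi(x)^{-1}\hat x\,.
\]
Only $x=0$ contributes to its trace, so it has rank $1$. It is a Gaussian matrix, and
a nonzero row divided by its norm gives $G_{\gamma,m}$. Uniqueness follows from
Lemma~\ref{lem.gauss}.
\end{proof}

\subsection{The 1-loop invariant}
\label{sub.1loop}

Consider one tetrahedron and drop its index. The operators of $Z,Z',Z''$ on $V_1$ are
\begin{equation}
\label{eq.ops}
(\hat zF)(k)=yF(k-1),\quad (\hat z'F)(k)=\theta\z^{-k}F(k),\quad
(\hat z''F)(k)=-\frac{\z^{k+1}}{y\theta}F(k+1)\,.
\end{equation}
We have $\hat z\hat z'=\z\hat z'\hat z$ and $\hat z''=-\hat z^{-1}(\hat z')^{-1}$.
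The three equations
\begin{equation}
\label{eq.lag}
(\hat z+(\hat z')^{-1})F=F,\qquad (\hat z''+\hat z^{-1})F=F,\qquad
(\hat z'+(\hat z'')^{-1})F=F
\end{equation}
are equivalent, as one sees by multiplying the first by $\hat z^{-1}$ or by
$\hat z'$. Their solutions are the multiples of
\[
\psi(k)=\frac{y^k}{(\z\theta^{-1};\z)_k}\,.
\]
Here $(x;\z)_0=1$ and $(x;\z)_{k+1}=(1-\z^kx)(x;\z)_k$ for all $k\in\BZ$. The function
$\psi$ is $n$-periodic because $y^n=1-\theta^{-n}$.

Put $\sP'(F)=\prod_{k\in\BZ_n}F(k)$. Let $\Psi$ be a solution of~\eqref{eq.lag}
normalized by
\begin{equation}
\label{eq.norm}
\sP'(\Psi)\sim(z\phi)^h\,.
\end{equation}
This determines $\Psi$ up to $\bmu_{12n}$.

\begin{definition}
\label{def.1loop}
The normalized 1-loop invariant is
\[
\btau_{\calT,\gamma,m}(\z)=G_{\gamma,m}\,(\Psi_1\otimes\dots\otimes\Psi_N)
=\sum_{k\in\BZ_n^N}G_{\gamma,m}(k)\prod_{j=1}^N\Psi_j(k_j)\,.
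\]
\end{definition}

We now compare this with~\cite[Def.~2.1]{GY1}. There $M$ has one cusp, and one lists
$N$ equations
\[
x_i=\sum_j(A_{ij}Z_j'+B_{ij}Z_j)-\nu_i\bpi,\qquad \bz(x_i)=1\,.
\]
The first $N-1$ are edge vectors, and the omitted edge vector is minus their sum.
Modulo edge vectors, $[\gamma]$ is either $x_N$ or, in the halved case, $2x_N$. One
assumes that $B/d$ is unimodular for $d=1$ or $2$. Then $Q=B^{-1}A$ is symmetric by
(N1), and the normalized invariant of~\cite{GY1} is
\begin{equation}
\label{eq.GY}
\frac{1}{n^{N/2}}\prod_j\phi_j^{h/n}\calD_{\z^{-1}}(\theta_j^{-1})
\sum_{k\in\BZ_n^N}(-1)^{dk^tB^{-1}\nu}
\z^{\frac12[d^2k^tQk+dk^tB^{-1}(\nu-2me_N)]}
\prod_j\frac{\theta_j^{-(dQk)_j}}{(\z\theta_j^{-1};\z)_{dk_j}}\,.
\end{equation}
Here $\calD_\z(x)$ is an $n$-th root of $D_\z(x)=\prod_{j=1}^{n-1}(1-\z^jx)^j$
multiplied by $e^{-\pi is}$, where $s\in\frac1{6n}\BZ$ is a Dedekind sum.

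\begin{proposition}
\label{prop.agree}
Up to $\bmu_{12n}$, the number~\eqref{eq.GY} is $\btau_{\calT,\gamma,m}(\z)$, or
$\btau_{\calT,\gamma,2m}(\z)$ in the halved case.
\end{proposition}

\begin{proof}
Collecting factors gives
\begin{equation}
\label{eq.Ppsi}
\sP'(\psi)=z^h/D_{\z^{-1}}(\theta^{-1}),
\end{equation}
so $\Psi\doteq\phi^{h/n}\calD_{\z^{-1}}(\theta^{-1})\psi$. Let $(a,b)$ be the $i$-th
row of $(A|B)$. Since $\bz(x_i)=1$, we can write
$\theta^ay^b=(-1)^{\nu_i}\z^{\kappa_i}$ with $\kappa_i\in\BZ_n$. Combining these
relations with the integer matrix $dB^{-1}$ gives
\[
(-1)^{dk^tB^{-1}\nu}\theta^{-dQk}=y^{dk}\z^{-dk^tB^{-1}\kappa}\,.
\]
After the substitution $dk\mapsto k$, the expression~\eqref{eq.GY} therefore takes
the form in Definition~\ref{def.1loop}, with the Gaussian unit vector
\begin{equation}
\label{eq.Gexplicit}
G(k)=n^{-N/2}\z^{\frac12k^tQk+k^tB^{-1}(\nu/2-\kappa-me_N)}\,.
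\end{equation}
Since $b^tB^{-1}=e_i^t$ and $b^tQ=a^t$, we get
\[
(G\hat x_i)(k)=\z^{\kappa_i-\nu_i/2-a\cdot k-a\cdot b/2}\,G(k+b)
=\z^{-m\delta_{iN}}G(k)\,.
\]
Now apply Proposition~\ref{prop.G}.
\end{proof}

\section{1-loop equals BWY for layered triangulations}
\label{sec.equal}

Fix a pA map $\vphi$ of an oriented surface $\Sigma$ of genus $g$ with $p\ge1$
punctures. The thrice-punctured sphere has no pA maps, so $r=3g-3+p\ge1$.

\subsection{Layered triangulations}
\label{sub.layered}

We identify an ideal triangulation of $\Sigma$ with its set of edges, and we allow
self-folded triangles. Choose triangulations $E_i$ for $i\in\BZ$ such that
$E_{i+N}=\vphi(E_i)$ and $E_i$ arises from $E_{i-1}$ by flipping a diagonal $d_i$ of
a square to the other diagonal $d_i'$. Place a tetrahedron $\Delta_i$ between these
two layers, with bottom edge $d_i$ and top edge $d_i'$.

No essential arc is periodic under $\vphi$, so each edge survives for only a finite
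interval of layers. The tetrahedra therefore form an ideal triangulation
$\widetilde\calT$ of $\Sigma\times\BR$. The map $\vphi$ acts on it by
$\Delta_i\mapsto\Delta_{i+N}$, and the quotient is the layered triangulation $\calT$
of $M_\vphi$. Every edge of $\widetilde\calT$ or $\calT$ is a top edge exactly once
and a bottom edge exactly once. The edges are essential arcs in the fiber, so $\calT$
is essential.

Give both diagonals of $\Delta_i$ the angle $Z_i'$, with indices modulo $N$. In the
product orientation, $Z_i$ sits on the two sides of the square that precede $d_i$
counterclockwise in the triangles of $E_{i-1}$, and $Z_i''$ sits on the other two.
Thus $f_i=0$, $f_i'=1$ defines a flattening. We use it throughout this section, so
that~\eqref{eq.norm} reads
\begin{equation}
\label{eq.taut}
\sP'(\Psi_i)\sim1\,.
\end{equation}
For an integer function $v$ on edges, let $\alpha_i(v)$ be the sum of its values on
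the two $Z_i$-sides, and $\beta_i(v)$ the sum on the two $Z_i''$-sides. We identify
an edge with its indicator function.

For $e\in E_i$, let $\lo_i(e),\up_i(e)\in\Lambda$ be the total angles at $e$ below
and above the layer $E_i$. The shear-bend coordinates of the hyperbolic structure are
$t_i(e)=-\bz(\lo_i(e))$. They satisfy $t_N(\vphi e)=t_0(e)$ and
\begin{equation}
\label{eq.shear}
t_{i-1}(d_i)=-1/z_i',\qquad t_i(d_i')=-z_i',\qquad
t_i(e)=z_i^{\alpha_i(e)}(z_i'')^{\beta_i(e)}\,t_{i-1}(e)\quad(e\ne d_i')\,.
\end{equation}

The cusps of $M_\vphi$ are the $\vphi$-orbits of punctures. For a puncture $o$ in the
orbit $c$, let $v_o(e)$ be the number of ends of $e$ at $o$. The link of $o$ in $E_0$
is an embedded closed edge path in a cusp cylinder of $\widetilde\calT$. Oriented
with the upper side on its right, it represents the longitude $\lambda_c$.
By~\eqref{eq.path} we may take
\begin{equation}
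\label{eq.long}
[\lambda_c]=\sum_{e\in E_0}v_o(e)\,(\up_0(e)-\bpi)\,.
\end{equation}
In particular $\prod_et_0(e)^{v_o(e)}=1$.

\subsection{The Chekhov--Fock algebra and the BWY invariant}
\label{sub.CF}

We follow the conventions of~\cite[Sec.~3.3]{GY1}, which mirror those
of~\cite{BWY}. For edges $e,e'$ of $E_i$, let $\epsilon(e,e')$ be the number of times
$e'$ follows $e$ counterclockwise in a triangle, minus the number of times $e$
follows $e'$. The Chekhov--Fock algebra $\BT_i$ has basis $X^v$ for
$v\in\BZ^{E_i}$, and product $X^vX^{v'}=q^{\epsilon(v,v')}X^{v+v'}$. In $E_{i-1}$ we
have
\begin{equation}
\label{eq.eps}
\epsilon(v,d_i)=\alpha_i(v)-\beta_i(v)\,.
\end{equation}
The coordinate change $\Phi_i$ from $\BT_i$ to the skew field of $\BT_{i-1}$ is
\begin{equation}
\label{eq.flip}
\Phi_i(X^{d_i'})=X^{-d_i},\qquad
\Phi_i(X^e)=(-qX^{d_i};\z)_{\alpha_i(e)-\beta_i(e)}\,X^{e+\beta_i(e)d_i}
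\quad(e\ne d_i')\,.
\end{equation}
This collects the formulas of~\cite{Liu} for all identifications among the sides of
the square. For instance, $(\alpha_i(e),\beta_i(e))=(1,0)$, $(0,1)$ and $(1,1)$ give
$(1+qX^{d_i})X^e$, $(1+qX^{-d_i})^{-1}X^e$ and $X^{d_i}X^e$.

By~\cite[Prop.~5]{BL}, $\epsilon$ is the direct sum of a zero form and $r$ standard
symplectic planes, each scaled by $1$ or $2$. The same paper shows that its radical
is generated by the $v_o$ and $\frac12\sum_ov_o$. As $n$ is odd, there is a
surjection $\xi:\BZ^{E_0}\to\BZ_n^{2r}$ that carries $\epsilon$ to $\omega$. Its
kernel $K$ is the radical of $\epsilon$ modulo $n$, and is generated by $n\BZ^{E_0}$
and the $v_o$. The $v_o$ are independent modulo $n$, as one sees on the three sides
of each triangle.

Given $m\in\BZ_n^C$, there is therefore a homomorphism $s:\BZ^{E_0}\to\BC^\times$
with $s(ne)=t_0(e)$ for all edges and $s(v_o)=\z^{m_c}$ for $o\in c$. The formula
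\begin{equation}
\label{eq.rho}
\rho_0(X^v)=s(v)\,w(\xi v)
\end{equation}
defines the irreducible representation of $\BT_0$ with these values on the center. It
acts on $V_r$.

\begin{definition}
\label{def.BWY}
Let $\vphi_*:\BT_0\to\BT_N$ be the relabeling $X^e\mapsto X^{\vphi e}$, and let $H$
be an invertible matrix such that
\begin{equation}
\label{eq.H}
\rho_0\circ\Phi_1\circ\dots\circ\Phi_N\circ\vphi_*=H\rho_0(\cdot)H^{-1}\,.
\end{equation}
The BWY invariant is $T_{\vphi,m}(q)=\tr H/(\det H)^{1/n^r}$.
\end{definition}

The left side of~\eqref{eq.H} is formed one flip at a time. The denominators
in~\eqref{eq.flip} act invertibly because $t_{i-1}(d_i)\ne-1$. We construct $H$
below, and it is unique up to a scalar by Schur's lemma. For the once-punctured torus
this is the definition of~\cite[Sec.~3.4]{GY1}, where the central element $P$
satisfies $P^2=X^{v_o}$. The comparison with the skein algebra is
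in~\cite[Thm.~16]{BWY}.

\subsection{The intertwiner}
\label{sub.intertwiner}

The linear map $\BZ^{E_i}\to\BZ^{E_{i-1}}$ given by $d_i'\mapsto-d_i$ and
$e\mapsto e+\beta_i(e)d_i$ preserves $\epsilon$. Since $\epsilon$ is a sum over
triangles, it is enough to check this in a square with distinct sides, where it is
immediate. We can therefore define representations $\rho_i$ of $\BT_i$ on $V_r$, for
$1\le i\le N$, by
\begin{equation}
\label{eq.rhoi}
\rho_i(X^{d_i'})=\rho_{i-1}(X^{-d_i}),\qquad
\rho_i(X^e)=y_i^{\alpha_i(e)-\beta_i(e)}\rho_{i-1}(X^{e+\beta_i(e)d_i})\,.
\end{equation}
Each $\rho_i(X^v)$ is a multiple of a Weyl matrix. By~\eqref{eq.shear} and induction,
$\rho_i(X^e)^n=t_i(e)$.

In particular $\rho_{i-1}(X^{d_i})=-q\theta_i^{-1}\z^aw(x)$ for some $a$ and $x$. Let
\[
\Pi_{i,k}=\frac1n\sum_{l\in\BZ_n}\z^{l(a-k)}w(lx)
\]
be the orthogonal projection onto its eigenspace with eigenvalue
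$-q\theta_i^{-1}\z^k$. Its entries are Gaussian jointly in $k$ and the matrix
indices. By~\eqref{eq.eps},
\begin{equation}
\label{eq.shift}
\rho_{i-1}(X^{-v})\,\Pi_{i,k}\,\rho_{i-1}(X^v)=\Pi_{i,\,k+\alpha_i(v)-\beta_i(v)}\,.
\end{equation}
Some edge $e$ has $\alpha_i(e)\ne\beta_i(e)$. Otherwise the sides of the square would
be glued in adjacent pairs, and $\Sigma$ would be the thrice-punctured sphere. The
difference is $\pm1$ or $\pm2$, which is a unit modulo $n$. So the $\Pi_{i,k}$ are
conjugate to each other, and each has rank $n^{r-1}$.

Define a linear map $J_i:V_1\to\End V_r$ by $J_i(F)=\sum_kF(k)\Pi_{i,k}$. The next
lemma translates the surface algebra into the operators of the tetrahedron.

\begin{lemma}
\label{lem.local}
Let $v$ be an integer function on the edges of $\widetilde\calT$, and let $v_i$ be
its restriction to $E_i$. Put
\[
x_i(v)=\alpha_i(v)Z_i+\beta_i(v)Z_i''+\bigl(v(d_i)+v(d_i')\bigr)(Z_i'-\bpi)\,.
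\]
Then for all $F\in V_1$,
\begin{equation}
\label{eq.local}
\rho_{i-1}(X^{-v_{i-1}})\,J_i(F)\,\rho_i(X^{v_i})
=J_i\bigl(\widehat{x_i(v)}F\bigr)\,.
\end{equation}
Moreover, $\rho_{i-1}\circ\Phi_i=J_i(\Psi_i)\,\rho_i(\cdot)\,J_i(\Psi_i)^{-1}$.
\end{lemma}

\begin{proof}
Drop the index $i$ where possible, and write $X^u$ for $\rho_{i-1}(X^u)$. Put
$b=\alpha(v)-\beta(v)$ and $a=v(d)+v(d')-\beta(v)$, so that $x(v)=a(Z'-\bpi)+bZ$.
Equations~\eqref{eq.rhoi} and~\eqref{eq.eps} give
\begin{equation}
\label{eq.mono}
\rho_i(X^{v_i})=y^bX^{v_{i-1}-ad}=y^bq^{ab}X^{v_{i-1}}X^{-ad}\,.
\end{equation}
By~\eqref{eq.shift}, $y^bX^{-v_{i-1}}J(F)X^{v_{i-1}}=J(\hat z^bF)$. By the definition
of $\Pi_k$, $J(F)X^{-d}=J(-q^{-1}\hat z'F)$. Hence the left side of~\eqref{eq.local}
is $J\bigl((-q)^{-a}q^{ab}(\hat z')^a\hat z^bF\bigr)$, which is the right side.

It suffices to check the last claim on generators, with $\psi$ in place of $\Psi$.
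It is clear for $X^{d'}$. For another edge $e$, put $b=\alpha(e)-\beta(e)$ and
$Y=X^{e+\beta(e)d}$. We need
\[
(-qX^d;\z)_b\;YJ(\psi)Y^{-1}=y^bJ(\psi)\,.
\]
On the image of $\Pi_k$ this reads
$(\z^{k+1}\theta^{-1};\z)_b\,\psi(k+b)=y^b\psi(k)$, which holds by the definition
of $\psi$.
\end{proof}

Each corner of a square meets one $Z$-side, one $Z''$-side and one of the two
diagonals. So $a=b=0$ in~\eqref{eq.mono} when $v=v_o$, and $\rho_i(X^{v_o})$ is
independent of $i$. It follows that $\rho_N\circ\vphi_*$ and $\rho_0$ agree on $X^v$
for all $v\in K$. Also $\rho_N(\vphi_*X^v)=s'(v)\,w(\xi'v)$, where $s'$ is a
homomorphism and $\xi'$ is $\xi$ composed with an automorphism of
$(\BZ^{E_0},\epsilon)$. Hence $\xi'=\sigma\xi$ with $\sigma\in\Sp_{2r}(\BZ_n)$, and
$s'/s=\chi\circ\xi$ for a character $\chi$. The matrix $W$ of Lemma~\ref{lem.weil}
then satisfies $\rho_N\circ\vphi_*=W\rho_0(\cdot)W^{-1}$. By Lemma~\ref{lem.local},
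a solution of~\eqref{eq.H} is
\begin{equation}
\label{eq.Hprod}
H=J_1(\Psi_1)\cdots J_N(\Psi_N)\,W\,.
\end{equation}

\subsection{The trace and the determinant}
\label{sub.trace}

\begin{proposition}
\label{prop.layered}
The matrix~\eqref{eq.Hprod} satisfies $\tr H\doteq\btau_{\calT,\lambda,m}(\z)$, and
$\det H$ has an $n^r$-th root in $\bmu_{12n}$.
\end{proposition}

\begin{proof}
We have $\det J_i(\Psi_i)=\sP'(\Psi_i)^{n^{r-1}}$. So the claim about the determinant
follows from~\eqref{eq.taut} and Lemma~\ref{lem.weil}.

For the trace, define a row vector $\Theta$ by
\[
\Theta\,(F_1\otimes\dots\otimes F_N)=\tr\bigl(J_1(F_1)\cdots J_N(F_N)W\bigr)\,.
\]
Its entries are $\Theta(k)=\tr(\Pi_{1,k_1}\cdots\Pi_{N,k_N}W)$, so it is Gaussian. By
Proposition~\ref{prop.G} it remains to show that $\Theta$ solves~\eqref{eq.qglue}
for $\gamma=\lambda$ and has norm $1$.

\smallskip
\emph{The gluing equations.} For $v$ as in Lemma~\ref{lem.local}, put
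$x(v)=\sum_{i=1}^Nx_i(v)$. When we multiply the identities~\eqref{eq.local}, the
monomials of the intermediate layers cancel. Cyclicity of the trace gives
\begin{equation}
\label{eq.telescope}
\Theta\,\widehat{x(v)}\,(F_1\otimes\dots\otimes F_N)
=\tr\bigl(J_1(F_1)\cdots J_N(F_N)\,W\rho_0(X^{v_N\circ\vphi}X^{-v_0})\bigr)\,.
\end{equation}
First let $v$ be the indicator function of all lifts of an edge $e$ of $\calT$. Then
$v_N\circ\vphi=v_0$. Since $e$ occurs exactly twice as a diagonal, $x(v)=[e]$. Thus
$\Theta\widehat{[e]}=\Theta$.

Next take a puncture $o\in c$. Let $u$ equal $v_o$ on the layer $E_0$ and vanish on
all other edges of $\widetilde\calT$. Put $v=\sum_{j\ge0}u\circ\vphi^j$, a sum that
is finite on each edge. Then $v_N\circ\vphi=v_0-v_o$, so the last factor
in~\eqref{eq.telescope} is $\rho_0(X^{-v_o})=\z^{-m_c}$. Among the tetrahedra
$\Delta_i$ with $i\ge1$, each edge of $E_0$ is a bottom edge once and is never a top
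edge. Therefore
\[
x(v)=\sum_{i\ge1}x_i(u)=\sum_{e\in E_0}v_o(e)\,(\up_0(e)-\bpi)=[\lambda_c],
\]
and $\Theta\widehat{[\lambda_c]}=\z^{-m_c}\Theta$.

\smallskip
\emph{The norm.} For any matrix $A$, the map $Y\mapsto AYA^*$ has trace $|\tr A|^2$.
Hence $\sum_k|\Theta(k)|^2$ is the trace of the endomorphism
\[
Y\longmapsto\mathcal P_1\cdots\mathcal P_N(WYW^{-1}),\qquad
\mathcal P_i(Y)=\sum_{k\in\BZ_n}\Pi_{i,k}Y\Pi_{i,k},
\]
of $\End V_r$. The map $\mathcal P_i$ fixes the Weyl matrices that commute with
$\rho_{i-1}(X^{d_i})$ and kills the others. Computing in the Weyl basis, the trace is
$\sum_x\chi(x)$, where $x$ runs over the fixed points of $\sigma$ for which $w(x)$
commutes with $\rho_{i-1}(X^{d_i})$ for $i=1,\dots,N$.

Fix such an $x$. For $0\le i\le N$ and $e\in E_i$, define $\eta_i(e)\in\BZ_n$ by
\[
w(x)\rho_i(X^e)=\z^{\eta_i(e)}\rho_i(X^e)w(x)\,.
\]
We have $\eta_{i-1}(d_i)=0$, so~\eqref{eq.rhoi} gives $\eta_i(e)=\eta_{i-1}(e)$ on
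the common edges of consecutive layers. From $\sigma x=x$ we get
$\eta_N(\vphi e)=\eta_0(e)$. Thus $\eta$ descends to a function on the edges of
$\calT$. It vanishes on bottom edges, and every edge of $\calT$ is a bottom edge. So
$w(x)$ commutes with the image of $\rho_0$, which forces $x=0$. The trace is
therefore $\chi(0)=1$.
\end{proof}

\section{Topological invariance}
\label{sec.inv}

In this section we prove Theorems~\ref{thm.inv} and~\ref{thm.main}. Each step
compares two sets of choices by means of a Gaussian matrix $R$ with $RR^*=1$ that
intertwines the gluing operators. Then $G\mapsto GR$ takes a Gaussian unit solution
of~\eqref{eq.qglue} to another one. By Proposition~\ref{prop.G}, the two invariants
agree as soon as $R$ matches the two vectors $\bigotimes_j\Psi_j$ up to $\bmu_{12n}$.

\subsection{Products of coordinates}
\label{sub.products}

Let $\calG=\diag(q^{k^2})$ on $V_1$, and put
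\[
\sP(F)=\sP'(\calF F),\qquad \sP''(F)=\sP'(\calF\calG F)\,.
\]
Weyl matrices preserve $\sP'$. They also preserve $\sP$ and $\sP''$, since $\calF$
and $\calG$ normalize the set of Weyl matrices.

\begin{lemma}
\label{lem.products}
We have $\sP(\Psi)\sim(\phi/z')^h$ and $\sP''(\Psi)\sim\phi^h$.
\end{lemma}

\begin{proof}
By~\eqref{eq.norm}, we must show that
\[
\sP(\psi)/\sP'(\psi)\sim z^{-h}(1-z)^h,\qquad \sP''(\psi)/\sP'(\psi)\sim z^{-h}\,.
\]
Regard both ratios as regular functions on the curve $y^n+\theta^{-n}=1$ in
$(\BC^\times)^2$.

They have no zeros. Indeed, the rows of $\calF$ are left eigenvectors of $\hat z$,
the rows of $\calF\calG$ are left eigenvectors of $\hat z''$, and $\hat z'$ permutes
each family cyclically up to scalars. If one row annihilated $\psi$, then the first
or third equation in~\eqref{eq.lag} would show that the next row does too. All rows
would then annihilate $\psi$, which is impossible.

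Multiplying $\theta$ or $y$ by $\z$ changes $\psi$ by a scalar and a Weyl matrix. So
the ratios depend only on $z$. They are units of $\BC[z^{\pm1},(1-z)^{-1}]$, and
hence have the form $Az^a(1-z)^b$.

Let $y\to0$ and $\theta\to1$. Then $\psi$ tends to the delta function at $0$, so
$\sP(\psi)$ and $\sP''(\psi)$ tend to $n^{-n/2}$. By~\eqref{eq.Ppsi}, both ratios
have $a=-h$ and $A=n^{-n/2}D_{\z^{-1}}(1)$. Pairing the factors $j$ and $n-j$ shows
that $|A|=1$. Since $1-\z^{-j}\in q^{-j}\sqrt{-1}\,\BR$ and
$q^{\sum j^2}\in\bmu_3$, we get $A\sim1$.

Let $\theta\to0$ and $y\theta\to-1$, so that $z\to\infty$. Then
$\psi(k)\to\z^{-k(k+1)/2}$, a function whose Fourier transform has no zeros. So the
first ratio has a finite nonzero limit, and its exponent is $b=h$. Finally let
$\theta\to\infty$ and $y\to1$, so that $z\to1$. Then $\psi$ tends to the constant
function $1$, and $\calF\calG1$ has no zeros. So the second ratio has $b=0$.
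\end{proof}

\subsection{Roots, flattenings and quads}
\label{sub.choices}

\begin{lemma}
\label{lem.choices}
Up to $\bmu_{12n}$, the number $\btau_{\calT,\gamma,m}(\z)$ does not depend on the
roots $\theta_j,y_j$, on the flattening, or on the quads.
\end{lemma}

\begin{proof}
Replacing $(\theta,y)$ by $(\z^b\theta,\z^{-a}y)$ in one tetrahedron conjugates the
operators~\eqref{eq.ops} by $w(a,b)$. This matrix is unitary and Gaussian and
preserves $\sP'$, so it matches the two vectors $\Psi$.

For flattenings it suffices to show that $\prod_j\phi_j$ is independent of $f$ up to
sign. The cusp stabilizers are parabolic, so the cusp points in $\mathbb{CP}^1$ lift
equivariantly to nonzero vectors of $\BC^2$ defined up to sign. The determinant of
the vectors at the two ends of an edge $e$ is its Ptolemy coordinate
$l_e\in\BC^\times/\pm1$. In a tetrahedron, let $S,S',S''$ be the products of the
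$l_e$ over the three pairs of opposite edges. Then $z=\pm S'/S''$ and
$z'=\pm S''/S$. If $\delta$ is the difference of two flattenings, then
$\delta(\bpi)=0$, so
\[
(z')^{\delta(Z)}z^{-\delta(Z')}
=\pm S^{-\delta(Z)}(S')^{-\delta(Z')}(S'')^{-\delta(Z'')}\,.
\]
The product over all tetrahedra is $\pm\prod_el_e^{-\delta([e])}=\pm1$.

For quads, relabel one tetrahedron by $(\tilde Z,\tilde Z',\tilde Z'')=(Z'',Z,Z')$,
and choose the roots $\tilde\theta=y$ and $\tilde y=-1/(y\theta)$. Let
$R=\diag(\z^{-l(l+1)/2})\,\calF$. From~\eqref{eq.ops},
\[
(R\hat zF)(l)=\tilde\theta\z^{-l}(RF)(l),\qquad
(R\hat z''F)(l)=\tilde y\,(RF)(l-1)\,.
\]
So $R$ intertwines the old and new operators of every element of $\Lambda$, and
$R\Psi$ solves the new equations~\eqref{eq.lag}. We have
$\tilde\phi=z^{f(Z'')}(z'')^{-f(Z)}=\pm z\phi$. Equation~\eqref{eq.dets} and
Lemma~\ref{lem.products} give
$\sP'(R\Psi)\sim(\phi/z')^h\sim(\tilde z\tilde\phi)^h$. Hence
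$R\Psi\doteq\tilde\Psi$.
\end{proof}

\subsection{The 2--3 move}
\label{sub.23}

\begin{lemma}
\label{lem.23}
If essential triangulations $\calT$ and $\calT'$ differ by a 2--3 move, then
$\btau_{\calT,\gamma,m}(\z)\doteq\btau_{\calT',\gamma,m}(\z)$.
\end{lemma}

\begin{proof}
Let the move replace tetrahedra $4,5$ of $\calT$ by tetrahedra $1,2,3$ of $\calT'$.
We may choose the quads so that the new edge has
$[e_0]=Z_1'+Z_2'+Z_3'-2\bpi$, and the angles are compared by the map
$\iota:\Lambda\to\Lambda'$ with
\[
Z_4\mapsto Z_1+Z_2'',\qquad Z_4'\mapsto Z_2+Z_3'',\qquad
Z_5\mapsto Z_1+Z_3'',\qquad Z_5'\mapsto Z_3+Z_2''
\]
that fixes $\bpi$ and the angles of the other tetrahedra. It preserves $\omega$ and
$\bz$. Modulo $[e_0]$ it also sends
\begin{equation}
\label{eq.rest}
\begin{gathered}
Z_4''\mapsto Z_3+Z_1'',\qquad Z_5''\mapsto Z_2+Z_1'',\\
Z_4'+Z_5'\mapsto Z_1',\qquad Z_4''+Z_5\mapsto Z_2',\qquad Z_4+Z_5''\mapsto Z_3'\,.
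\end{gathered}
\end{equation}
So $\iota$ matches the total angles at the nine edges of the bipyramid, and hence the
edge vectors, modulo $[e_0]$. On the cusps the move subdivides two triangles and
flips three quadrilaterals. The contribution of a normal arc across one of these
polygons is determined by the total angles at its corners. So $\iota$ also matches
the vectors $[\gamma]$ modulo edge vectors. Choose a flattening $f$ of $\calT'$, and
use $f\circ\iota$ for $\calT$.

\smallskip
\emph{The matrix $R$.} Choose roots with $\theta_1\theta_2\theta_3=\z$, and put
\[
\theta_4=-\frac{y_2}{y_3\theta_3},\qquad y_4=-\frac{\z y_1}{y_2\theta_2},\qquad
\theta_5=-\frac{\z y_3}{y_2\theta_2},\qquad y_5=-\frac{y_1}{y_3\theta_3}\,.
\]
Define a Gaussian matrix $R:V_3\to V_2$ by
\[
(RF)(a,b)=n^{-1/2}\sum_{l\in\BZ_n}\kappa(a,b,l)\,F(a+b,-a-b-l,l),\qquad
\kappa(a,b,l)=\z^{ab+(a+l)(a+l+1)/2}\,.
\]
For fixed $a+b$, the matrix $n^{-1/2}\kappa$ in the indices $(a,l)$ is unitary, so
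$RR^*=1$. The operator $\widehat{[e_0]}$ is multiplication by $\z^{-k_1-k_2-k_3}$,
so $R\,\widehat{[e_0]}=R$. The kernel satisfies
\[
\kappa(a,b,l)=\z^{a+l}\kappa(a,b,l-1)=\z^a\kappa(a,b-1,l)
=\z^{a+b+l}\kappa(a-1,b,l)\,.
\]
Together with~\eqref{eq.ops}, these relations give
\[
R\,\hat z_1\hat z_2''=\hat z_4R,\qquad R\,\hat z_2\hat z_3''=\hat z_4'R,\qquad
R\,\hat z_1\hat z_3''=\hat z_5R,\qquad R\,\hat z_3\hat z_2''=\hat z_5'R\,.
\]
Extend $R$ by the identity on the other tetrahedra. Then
$R\,\widehat{\iota x}=\hat xR$ for all $x\in\Lambda$, so $G\mapsto GR$ carries
solutions of~\eqref{eq.qglue} for $\calT$ to solutions for $\calT'$.

\smallskip
\emph{The pentagon identity.} Put $F=\Psi_1\otimes\Psi_2\otimes\Psi_3$.
Applying~\eqref{eq.lag} in each factor gives
\[
\bigl(\hat z_1\hat z_2''+(\hat z_2\hat z_3'')^{-1}-1\bigr)F
=-\bigl((\hat z_1')^{-1}\hat z_2''+\hat z_2^{-1}\hat z_3'\bigr)F
=\bigl(\widehat{[e_0]}^{\,-1}-1\bigr)\hat z_2^{-1}\hat z_3'F\,.
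\]
The matrix $R$ kills the right side, so $RF$ solves~\eqref{eq.lag} for tetrahedron
$4$. Exchanging the indices $2$ and $3$ gives the same for tetrahedron $5$. Hence
$RF=A\,\Psi_4\otimes\Psi_5$ for a scalar $A$. It remains to show that $A^n\sim1$.

Put $k=a+b$ and use $\z^{-ab}=q^{a^2+b^2-k^2}$. The identity becomes
\[
\sum_l\frac{\z^{(a+l)(a+l+1)/2}}{\sqrt n}\,\Psi_3(l)\,\Psi_2(-k-l)\,\Psi_1(k)
=A\,q^{a^2}\Psi_4(a)\,(\calG\Psi_5)(k-a)\,q^{-k^2}\,.
\]
Take determinants of both sides as matrices in $(a,k)$. For $u\in V_1$, the matrices
$(u(k-a))$ and $(u(-k-l))$ have determinant $\pm n^{n/2}\sP(u)$, by the formula for a
circulant. Using~\eqref{eq.dets}, \eqref{eq.norm} and Lemma~\ref{lem.products}, we
find
\begin{equation}
\label{eq.An}
A^n\sim\frac{\sP'(\Psi_1)\,\sP(\Psi_2)\,\sP'(\Psi_3)}{\sP'(\Psi_4)\,\sP''(\Psi_5)}
\sim\Bigl(\frac{z_1z_3}{z_2'z_4}\cdot
\frac{\phi_1\phi_2\phi_3}{\phi_4\phi_5}\Bigr)^h\,.
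\end{equation}
Expanding the flattening $f\circ\iota$ gives
\[
\phi_4\phi_5=\pm(z_4'z_5')^{f_1}(z_4''z_5)^{f_2}(z_4z_5'')^{f_3}
\Bigl(\frac{z_5}{z_4'}\Bigr)^{f_2'-1}\Bigl(\frac{z_4}{z_5'}\Bigr)^{f_3'-1}\,.
\]
By~\eqref{eq.rest} and the definition of $\iota$, the five bases are $z_1'$, $z_2'$,
$z_3'$, $z_1/z_2$ and $z_1/z_3$. Since $f_1'+f_2'+f_3'=2$, we get
$\phi_4\phi_5=\pm z_2z_3\,\phi_1\phi_2\phi_3$. The bracket in~\eqref{eq.An} is
therefore $\pm z_1/(z_2z_2'z_4)=\pm1/(z_2z_2'z_2'')=\pm1$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm.inv} and~\ref{thm.main}}
\label{sub.proofs}

We use the main theorem of Kalelkar--Schleimer--Segerman~\cite{KSS}. It applies to a
compact connected 3-manifold whose universal cover has infinitely many boundary
components. Call an essential ideal triangulation \emph{isolated} if no 2--3 move
turns it into an essential one. Their theorem says that any two essential
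triangulations that are not isolated are joined by 2--3 and 3--2 moves through
essential triangulations.

\begin{proof}[Proof of Theorem~\ref{thm.inv}]
By this theorem and Lemmas~\ref{lem.choices} and~\ref{lem.23}, it suffices to show
that $M$ has no isolated triangulation. Suppose that $\calT$ is one. Whenever two
distinct tetrahedra share a face, their adjacent lifts have the same four vertices,
since otherwise the move across that face would create an essential edge. By
connectedness, all tetrahedra have lifts with one common vertex set. The map $M\to M$
that straightens the tetrahedra is properly homotopic to the identity, so it is onto.
Thus $M$ is the image of a single ideal tetrahedron, and its volume is at most the
volume $v_3$ of the regular one. But an orientable cusped hyperbolic 3-manifold has
volume at least $2v_3$~\cite{CM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
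Choose the root of $\det H$ provided by Proposition~\ref{prop.layered}. That
proposition then gives~\eqref{eq.main} for a layered triangulation, and
Theorem~\ref{thm.inv} extends it to all essential triangulations. By
Proposition~\ref{prop.agree}, this includes every Neumann--Zagier datum allowed
in~\cite{GY1}.
\end{proof}

\section{Fourier transform and change of fibration}
\label{sec.FT}

Let $\mathcal H$ be the space of row vectors fixed by all the edge operators. For any
system of curves $\gamma$, the operators $\widehat{[\gamma_c]}$ are commuting unitary
operators on $\mathcal H$ whose $n$-th powers are $1$. By Proposition~\ref{prop.G},
the vectors $G_{\gamma,m}$ for $m\in\BZ_n^C$ form an orthonormal basis of
$\mathcal H$. Changing $\gamma$ thus amounts to a unitary change of basis.

Given bases $\lambda_c,\mu_c$, orient $\mu_c$ so that
$\omega([\lambda_c],[\mu_c])=2$. For $\ell\in\BZ_n^C$ put
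$\hat\mu^\ell=\prod_c\widehat{[\mu_c]}^{\,\ell_c}$. Then
$\hat\mu^\ell\,\widehat{[\lambda_c]}
=\z^{-2\ell_c}\,\widehat{[\lambda_c]}\,\hat\mu^\ell$, so
$G_{\lambda,0}\,\hat\mu^\ell$ is a valid choice of $G_{\lambda,2\ell}$. We fix the
relative phases of the descendants by setting
\begin{equation}
\label{eq.phases}
\btau_{M,\lambda,2\ell}(\z)
=G_{\lambda,0}\,\hat\mu^\ell\,(\Psi_1\otimes\dots\otimes\Psi_N)\,.
\end{equation}
The matrices of Section~\ref{sec.inv} intertwine the actions of $\hat\mu^\ell$ on the
spaces $\mathcal H$. So the whole family~\eqref{eq.phases} is an invariant of
$(M,\lambda,\mu)$, up to a single factor in $\bmu_{12n}$.

\begin{proof}[Proof of Theorem~\ref{thm.fourier}]
Consider the vector
\[
G=n^{-|C|/2}\sum_{\ell\in\BZ_n^C}\z^{m\cdot\ell}\,G_{\lambda,0}\,\hat\mu^\ell
\in\mathcal H\,.
\]
It is Gaussian, and it has norm $1$ because the $G_{\lambda,2\ell}$ are orthonormal.
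Shifting $\ell_c$ shows that $G\,\widehat{[\mu_c]}=\z^{-m_c}G$. Hence
$G\doteq G_{\mu,m}$ by Proposition~\ref{prop.G}. Pairing with $\bigotimes_j\Psi_j$
gives~\eqref{eq.fourier}.
\end{proof}

\begin{remark}
For a once-punctured torus bundle whose monodromy is a word in $L$ and $R$ with sign
$+$, the phases~\eqref{eq.phases} are those used in~\cite[Sec.~6.1]{GY1}. To see
this, adopt the notation of~\cite[Secs.~3 and~6.2]{GY1}, where $\beta=2B^{-1}e_N$,
and let $\mu$ be the reverse of the meridian given there. Adding the equations of the
edges with $\vphi_i=L$ shows that $2[\mu]=\beta\cdot Z'$ modulo edge vectors. The
triangulation is geometric~\cite{Gu}, so the gluing equations hold for principal
logarithms, and $\theta^\beta=1$. Thus $\hat\mu^\ell$ multiplies $G_{\lambda,0}(k)$
by $\z^{-\ell k^tB^{-1}e_N}$. This is the dependence of~\eqref{eq.Gexplicit} on the
descendant index.
\end{remark}

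\begin{proof}[Proof of Corollary~\ref{cor.fib}]
By Theorem~\ref{thm.main}, we may compute both families of invariants from one
essential triangulation. Each sum of squares is then the squared norm of the linear
form $G\mapsto G\,(\bigotimes_j\Psi_j)$ on $\mathcal H$, which does not involve the
longitudes. For $m=0$, the equations~\eqref{eq.qglue} depend only on the unoriented
slopes, and this gives the second claim. If there is one cusp, the longitude of any
fibration spans the kernel of $H_1(\partial M;\BQ)\to H_1(M;\BQ)$, so the slopes
agree.
\end{proof}

\end{document}
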